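\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{MAIN}[THM]{Main Theorem}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{REM}[THM]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[THM]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Prk}{\mathrm{Pr}_k}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cor}{\mathrm{cor}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
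\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\colim}{colim}

\title{Monoidal Derivators and Six-Functor-Formalisms\\ without Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

Over every field, a tensor triangulated category is constructed which comes from a closed symmetric monoidal stable derivator, but not from any monoidal stable $\infty$-category, symmetric or not. The underlying triangulated category is the derived category of a hereditary algebra of finite representation type. The tensor product and its symmetry do have a model, and the obstruction is carried by the associativity constraint alone. As a consequence, there is a derivator six-functor-formalism on compact Hausdorff spaces which has no $\infty$-categorical enhancement.

\tableofcontents

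\section{Introduction}

The triangulated categories of geometry and topology usually carry a tensor product, and they often belong to a formalism of six functors. There are two ways to record the homotopy coherence which these categories have forgotten. The first is to keep a {\bf model}, that is, a model category, a dg category or an $\infty$-category. The second is to keep the {\bf derivator}, that is, the homotopy categories of diagrams of all shapes. Both have been developed for tensor products and for the six functors:
\begin{center}
\begin{tabular}{l|ll}
 & with derivators & with models \\
\hline
tensor products & monoidal derivators \cite{GPS} & monoidal $\infty$-categories \cite{HA} \\
six functors & algebraic derivators \cite{Ayo}, & functors on $\infty$-categories \\
 & fibered multiderivators \cite{Hor} & of correspondences \cite{GR, HM}
\end{tabular}
\end{center}
Without tensor products, the derivator loses very little. By a theorem of Renaudin \cite{Ren}, the 2-category of combinatorial model categories, localized at the Quillen equivalences, embeds into the 2-category of derivators and adjunctions. Monoidal derivators, too, suffice for subtle statements such as the additivity of traces \cite{May, GPS}. This raises the question whether the two columns of the table describe the same objects.

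\vspace{0.2cm}
{\bf Question. }{\em Consider a monoidal derivator whose underlying derivator has a model. Does it have a monoidal model? Does every derivator six-functor-formalism come from an $\infty$-categorical one?}
\vspace{0.2cm}

We are not aware of a treatment of this question in the literature. We show that both answers are negative, even for the following weak notion of model.

\begin{DEF}
Let $\cT$ be a triangulated category with a monoidal structure. A {\bf monoidal model} of $\cT$ is a stable $\infty$-category $\cM$ with a monoidal structure which is exact in each variable, together with an equivalence $\cT \to \Ho(\cM)$ which is exact and strong monoidal.
\end{DEF}

No braiding or symmetry is required of $\cM$, nor linearity over a field, nor compatibility with a given derivator. Stable monoidal model categories and pretriangulated monoidal dg categories give monoidal models of their homotopy categories.

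\subsection*{A monoidal derivator without a model}

Let $k$ be a field and let $T_2(k)$ be the algebra of upper triangular $2\times 2$-matrices. The algebra
\[ A = k^{229} \times T_2(k)^{7} \]
is hereditary of finite representation type.

\vspace{0.2cm}
{\bf Theorem \ref{MAIN1}. }{\em The derivator of complexes of $A$-modules has a closed symmetric monoidal structure for which neither $D(A)$ nor its subcategory $D^b(\mathrm{mod}\, A)$ of compact objects has a monoidal model.}
\vspace{0.2cm}

The construction starts from a symmetric monoidal structure on complexes and multiplies its associativity constraint by an automorphism $1+t$. The new constraint satisfies the pentagon and hexagon axioms up to homotopy, and a derivator asks for nothing more. In a model, however, the homotopies for the pentagons have to bound the three-dimensional associahedron. We show that the constraint, evaluated on cones, determines certain Massey products in the homology of a monoid of objects of {\em any} model. These Massey products then violate the Stasheff identity in five variables.

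\subsection*{Six functors}

The example can be used as a category of coefficients for sheaves.

\vspace{0.2cm}
{\bf Theorem \ref{MAIN2}. }{\em There is a symmetric derivator six-functor-formalism on compact Hausdorff spaces, with $f_!=f_*$, with the following properties. Each fiber is the derivator of a presentable stable $\infty$-category. The underlying triangulated six-functor-formalism does not come from a six-functor-formalism with values in stable $\infty$-categories.}

\subsection*{Earlier work, and what remains open}

Triangulated categories with no model at all were found by Muro, Schwede and Strickland \cite{MSS} and, over a field, by Rizzardo and Van den Bergh \cite{RV}. Our category does have a model, as do its tensor product and each of its constraints. The closest example of this kind that we know is the derived category of the Brown--Peterson spectrum $BP$ at the prime $2$. It is symmetric monoidal because $BP$ is an $E_4$-ring \cite{BM, Man}, although $BP$ is not an $E_\infty$-ring \cite{Law}. There only the symmetry is affected, and a monoidal model exists.

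Three ideas used below are known. Structures which are associative only up to a finite level of coherence go back to Stasheff \cite{Sta}, and they also underlie the example of \cite{RV}. The square of a ternary operation is a standard obstruction to $A_\infty$-structures, used by Muro \cite{Mur} for enhancements of triangulated categories. Changing an associativity constraint by a cocycle is classical, cf.\ \cite{JS}. The passage from four to six functors in Theorem~\ref{MAIN2} is a theorem of H\"ormann \cite{Hor}.

The example is not rigid (Remark~\ref{RIGID}). We do not decide whether a rigidly-compactly generated symmetric monoidal derivator always has a monoidal model.

\section{Pseudomonoids and monoidal derivators}

\begin{PAR}
We use $\infty$-categories as in \cite{HTT, HA} and homological grading. We write $\Sigma$ for the suspension. Let $\cD(k)$ be the derived $\infty$-category of $k$, and let $\Prk$ be the symmetric monoidal $\infty$-category of presentable $\cD(k)$-modules, with tensor product $\otimes_k$. Its morphisms are the $k$-linear functors which preserve colimits.

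A {\bf 2-cell} is a homotopy class of $k$-linear natural transformations between such functors. The 2-cells between two given functors form a vector space. Composition of 2-cells is bilinear, and whiskering is linear.
\end{PAR}

\begin{DEF}
A {\bf symmetric pseudomonoid} in $\Prk$ consists of an object $\cC$, morphisms $\ast: \cC \otimes_k \cC \to \cC$ and $\cD(k) \to \cC$, and invertible 2-cells for associativity, symmetry and unitality, such that the pentagon, hexagon, symmetry and triangle axioms hold as equations between 2-cells.
\end{DEF}

The homotopies which witness the axioms are not part of the datum. Every commutative algebra in $\Prk$ has an underlying symmetric pseudomonoid.

\begin{PAR}
Recall from \cite{GPS} that a symmetric monoidal derivator is a symmetric pseudomonoid in the Cartesian 2-category of derivators whose product is cocontinuous in each variable. It is closed if the product is a two-variable left adjoint. For a presentable stable $\infty$-category $\cC$, the assignment
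\[ \DD_\cC: U \mapsto \Ho(\Fun(U,\cC)) \]
is a strong stable derivator, defined on all small categories $U$.
\end{PAR}

\begin{LEMMA}\label{LEMMADER}
Let $\cC$ be a symmetric pseudomonoid in $\Prk$.
\begin{enumerate}
\item $\DD_\cC$ is a closed symmetric monoidal derivator.
\item Let $\cV$ be a diagram of commutative algebras in $\Prk$. Then $\cV \otimes_k \cC$ is a symmetric pseudomonoid among the diagrams in $\Prk$ of the same shape.
\end{enumerate}
\end{LEMMA}

\begin{proof}
1. The forgetful functor from $\Prk$ to $\infty$-categories is lax symmetric monoidal. Hence $\cC$ is a symmetric pseudomonoid in the Cartesian 2-category of $\infty$-categories, functors, and homotopy classes of natural transformations. On this 2-category, $\cC \mapsto \Ho(\Fun(-,\cC))$ is a 2-functor which preserves products. It therefore preserves symmetric pseudomonoids. The product on $\DD_\cC$ is cocontinuous in each variable because $\ast$ preserves colimits in each variable. Its right adjoints exist by the adjoint functor theorem, applied to the presentable $\infty$-categories $\Fun(U,\cC)$.

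2. The functor $\cV \otimes_k -$ is lax symmetric monoidal, so it preserves symmetric pseudomonoids.
\end{proof}

\section{Construction}\label{CONSTRUCTION}

\begin{PAR}
We write subsets of $\{1,\dots,5\}$ as increasing words. A {\bf vertex} is a function $g: I \to \{0,1\}$ on such a subset $I$, called its {\bf domain}. There are $3^5=243$ vertices, among them the empty function $\emptyset$. If $g$ and $g'$ have disjoint domains, then $g \sqcup g'$ denotes their union. The constant functions on $I$ are denoted by $0_I$ and $1_I$. Put
\[ \cI = \{1,\ 2,\ 3,\ 4,\ 5,\ 123,\ 12345\}, \qquad p_1 = \cdots = p_5 = 2, \quad p_{123} = 7, \quad p_{12345} = 12. \]
The two triples
\[ (I,J,K) = (1,2,3) \qquad \text{and} \qquad (I,J,K) = (123,4,5) \]
are called {\bf admissible}. For an admissible triple we always write
\begin{equation}\label{eqd}
L = IJK, \qquad d = p_I+p_J+p_K.
\end{equation}
In both cases $L \in \cI$ and $p_L = d+1$.
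\end{PAR}

\begin{PAR}
A {\bf representation} $F$ consists of a complex $F_g$ of $k$-vector spaces for each vertex $g$, and a chain map
\[ \xi_I: F_{0_I} \to \Sigma^{p_I} F_{1_I} \]
for each $I \in \cI$. We call the $\xi_I$ the {\bf operators} of $F$. Let $\cC \in \Prk$ be the $\infty$-category obtained from representations by inverting the vertexwise quasi-isomorphisms.

The 14 vertices $0_I, 1_I$ with $I \in \cI$ are distinct. Replacing $F_{1_I}$ by $\Sigma^{p_I}F_{1_I}$ thus identifies representations with complexes of modules over $A = k^{229} \times T_2(k)^7$. In particular, $\DD_\cC$ is the derivator of complexes of $A$-modules. We have
\[ \cC = \cD(k) \times \cC^+, \]
where the first factor belongs to the vertex $\emptyset$, and $\cC^+$ to the other vertices.
\end{PAR}

\begin{PAR}\label{OBJECTS}
Let $S_g$ be the representation given by $k$ at the vertex $g$ and by $0$ elsewhere. For a non-empty subset $I$ put
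\[ P_I = \bigoplus_{g: I \to \{0,1\}} S_g. \]
The simple $T_2(k)$-modules have, up to scalars, only one non-split extension. Hence for $n \ne 0$
\begin{equation}\label{eqhom}
\Hom(\Sigma^n P_I, P_I) = \begin{cases} k \cdot x_I & \text{if $I \in \cI$ and $n = p_I-1$,} \\ 0 & \text{otherwise,} \end{cases}
\end{equation}
where $x_I$ has a single non-zero component $\Sigma^{p_I-1} S_{0_I} \to S_{1_I}$, denoted by $x_I$ as well.

For $I \in \cI$ let $E_I$ be the cone of $x_I: \Sigma^{p_I-1}P_I \to P_I$. Explicitly, $E_I$ has the same complexes as $P_I \oplus \Sigma^{p_I}P_I$, and its operator $\xi_I$ sends the generator of $\Sigma^{p_I}S_{0_I}$ in the second summand to the generator of $S_{1_I}$ in the first. The cone of every non-zero multiple of $x_I$ is isomorphic to $E_I$.
\end{PAR}

\begin{PAR}\label{PRODUCT}
We define the product of two representations by
\[ (F \ast G)_g = \bigoplus_{g = g' \sqcup g''} F_{g'} \otimes G_{g''}. \]
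The operator $\xi_I$ acts as $\xi_I \otimes 1$ on $F_{0_I} \otimes G_\emptyset$, as $1 \otimes \xi_I$ on $F_\emptyset \otimes G_{0_I}$ (with the Koszul sign rule), and as zero on the other summands. In an iterated product, with any bracketing, the operators thus act only on those summands in which all factors but one belong to the vertex $\emptyset$. So the associativity and symmetry constraints of complexes make $\ast$ a symmetric monoidal structure with unit $S_\emptyset$.

The product preserves quasi-isomorphisms, cones and direct sums in each variable. It therefore turns $\cC$ into a commutative algebra in $\Prk$ \cite[\S 4.1.7]{HA}. We denote its associativity constraint by $a_0$ and its symmetry by $c$.

For $F, G \in \cC^+$ all operators of $F \ast G$ vanish, that is,
\begin{equation}\label{eqprod}
F \ast G = \bigoplus_{g, g'} S_{g \sqcup g'} \otimes F_g \otimes G_{g'},
\end{equation}
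where $g,g'$ run through the pairs of non-empty vertices with disjoint domains. Likewise
\begin{equation}\label{eqprod3}
(F \ast G) \ast H = \bigoplus_{g, g', g''} S_{g \sqcup g' \sqcup g''} \otimes F_g \otimes G_{g'} \otimes H_{g''}
\end{equation}
as functors of $F,G,H \in \cC^+$.
\end{PAR}

\begin{PAR}\label{TWIST}
For an admissible triple $(I,J,K)$ consider the following 2-cell between two summands of (\ref{eqprod3}):
\begin{align*}
S_{0_L} \otimes F_{0_I} \otimes G_{0_J} \otimes H_{0_K}
& \xrightarrow{\ 1 \otimes \xi_I \otimes \xi_J \otimes \xi_K\ } \Sigma^{d} S_{0_L} \otimes F_{1_I} \otimes G_{1_J} \otimes H_{1_K} \\
& \xrightarrow{\ x_L \otimes 1 \otimes 1 \otimes 1\ } S_{1_L} \otimes F_{1_I} \otimes G_{1_J} \otimes H_{1_K}.
\end{align*}
The degrees match because $d = p_L-1$. Let $v(F,G,H)$ be the sum of these two 2-cells, one for each admissible triple. It is an endomorphism of the functor $(F \ast G) \ast H$. We extend it to $\cC$ by zero on the components in which an argument lies in the factor $\cD(k)$.

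We identify all bracketings and orderings of a product by means of $a_0$ and $c$. Then $v(G,F,H)$ etc.\ are also endomorphisms of $(F \ast G) \ast H$, and we put
\begin{align*}
u(F,G,H) &= v(F,G,H) + v(G,F,H), \\
t(F,G,H) &= u(F,G,H) - u(G,H,F).
\end{align*}
Each permutation of $v$ starts at summands involving some $S_{0_L}$ and ends at summands involving some $S_{1_L}$. The composition of any two of them is therefore zero. In particular $1+t$ is invertible, and we define
\[ a = a_0 \circ (1+t). \]
\end{PAR}

\begin{PROP}\label{PROPPSEUDO}
With the associativity constraint $a$, and with the product, unit and symmetry of \ref{PRODUCT}, $\cC$ is a symmetric pseudomonoid in $\Prk$.
\end{PROP}

\begin{proof}
The symmetry axiom does not involve $a$. The triangle axiom holds because $t$ vanishes if an argument is the unit.

{\em Hexagon.} The axiom holds for $a_0$, and products of permutations of $v$ vanish. So we have to show
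\[ t(F,G,H) + t(G,H,F) = t(G,F,H). \]
The left hand side is $u(F,G,H) - u(H,F,G)$, and the right hand side is $u(G,F,H) - u(F,H,G)$. They agree because $u$ is symmetric in its first two arguments.

{\em Pentagon.} The axiom holds for $a_0$, so we have to show
\begin{multline*}
\bigl(1 + F \ast t(G,H,N)\bigr) \bigl(1 + t(F, G \ast H, N)\bigr) \bigl(1 + t(F,G,H) \ast N\bigr) \\
= \bigl(1 + t(F,G,H \ast N)\bigr) \bigl(1 + t(F \ast G,H,N)\bigr).
\end{multline*}
We may restrict each of the four variables to one of the factors $\cD(k)$ and $\cC^+$.

If at least two variables lie in $\cD(k)$, each of the five terms $t$ has an argument in $\cD(k)$ and vanishes. If exactly one variable lies in $\cD(k)$, one term survives on each side. By $k$-linearity both are the tensor product of this variable with $t$ of the other three.

Suppose that all four variables lie in $\cC^+$. The 2-cell $t$ involves an operator of each of its arguments, and the operators of a product (\ref{eqprod}) are zero. Hence the three terms in which an argument of $t$ is a product vanish. By (\ref{eqprod}) again, $F \ast -$ and $- \ast N$ depend on an argument in $\cC^+$ only through its evaluations at the vertices. Every such evaluation kills $x_L$, because it kills its source or its target. It therefore kills $t$, and the remaining two terms vanish as well.
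\end{proof}

\begin{DEF}
We denote by $\cT$ the triangulated category $\Ho(\cC) = D(A)$ with the symmetric monoidal structure of Proposition~\ref{PROPPSEUDO}, and by $\cT^c$ its subcategory of compact objects.
\end{DEF}

The objects of $\cT^c = D^b(\mathrm{mod}\,A)$ are the representations with finite-dimensional homology. They include the unit and are closed under $\ast$.

\begin{REM}\label{RIGID}
For $g \ne \emptyset$ we have $S_g \ast S_g = 0$. A dualizable object $F$ is a retract of $F \ast F^\vee \ast F$, so $S_g$ is not dualizable.
\end{REM}

\section{The associativity constraint on cones}

We now isolate a property of $a$ which makes no reference to $\cC$.

\begin{DEF}\label{DEFBRACKET}
Let $(I,J,K)$ be admissible, with $L$ and $d$ as in (\ref{eqd}). The {\bf bracket} $\{I,J,K\}$ is the subset of $\Hom(\Sigma^d P_L, P_L)$ consisting of all compositions
\begin{multline*}
\Sigma^d P_L \xrightarrow{\ j'\ } (\Sigma^{p_I+p_J} P_{IJ}) \ast E_K \xrightarrow{\ j \ast 1\ } (E_I \ast E_J) \ast E_K \\
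\xrightarrow{\ a\ } E_I \ast (E_J \ast E_K) \xrightarrow{\ 1 \ast q\ } E_I \ast P_{JK} \xrightarrow{\ q'\ } P_L,
\end{multline*}
where $j: \Sigma^{p_I+p_J}P_{IJ} \to E_I \ast E_J$, $q: E_J \ast E_K \to P_{JK}$, $j'$ and $q'$ are arbitrary morphisms of $\cT^c$.
\end{DEF}

A fully faithful, exact and strong monoidal functor maps the bracket bijectively onto the set defined in the same way in its target.

\begin{LEMMA}\label{LEMMANONZERO}
For both admissible triples, the bracket contains a non-zero element.
\end{LEMMA}

\begin{proof}
All products in Definition~\ref{DEFBRACKET} have vanishing operators. By \ref{OBJECTS} they are therefore direct sums of suspensions of $P_{IJ}$, of $P_{JK}$, or of $P_L$. Let $j$ and $j'$ be the inclusions of the summands of highest degree, and let $q$ and $q'$ be the projections onto the summands of degree zero. The composition is then the component of $a$ from the summand $\Sigma^d P_L$ to the summand $P_L$.

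This component of $a_0$ is zero. The objects $E_I$, $E_J$, $E_K$ are concentrated at vertices with domains $I$, $J$, $K$, respectively, so $v$ vanishes on all their non-trivial permutations. Hence $t(E_I,E_J,E_K) = v(E_I,E_J,E_K)$. By the description of the operators in \ref{OBJECTS}, the map $\xi_I \otimes \xi_J \otimes \xi_K$ sends the generator of degree $d$ at $0_L$, up to sign, to the generator of degree $0$ at $1_L$. So the component in question is $\pm x_L \neq 0$.
\end{proof}

\section{Non-existence of a model}

\begin{MAIN}\label{MAIN1}
The symmetric pseudomonoid of Proposition~\ref{PROPPSEUDO} makes the derivator of complexes of $A$-modules a closed symmetric monoidal derivator with underlying category $\cT$.

Let $\cM$ be a stable $\infty$-category with a monoidal structure which is exact in each variable. Then there is no fully faithful, exact and strong monoidal functor $\cT^c \to \Ho(\cM)$. In particular, neither $\cT$ nor $\cT^c$ has a monoidal model.
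\end{MAIN}

The first assertion is Lemma~\ref{LEMMADER}. For the second, we assume throughout this section that such a functor exists. We keep the notation $P_I$, $E_I$ for the images of these objects, and we write $\ast$ also for the product of $\cM$. Then (\ref{eqhom}) and Lemma~\ref{LEMMANONZERO} hold in $\Ho(\cM)$.

\begin{PAR}\label{MONOID}
Let $W$ be the free monoid on the letters $1,\dots,5$, regarded as a discrete monoidal groupoid. The objects $P_1, \dots, P_5$ determine a strong monoidal functor $W \to \Ho(\cM)^\simeq$, where $(-)^\simeq$ denotes the maximal subgroupoid. It sends an increasing word $I$ to an object isomorphic to $P_I$. Form the homotopy pull-back of $A_\infty$-spaces
\[ X = W \times_{\Ho(\cM)^\simeq} \cM^\simeq = \coprod_{w \in W} X_w. \]
Every $A_\infty$-space is equivalent to a topological monoid \cite{BV}, so we may assume that $X$ is one. We have $X_w \cdot X_{w'} \subseteq X_{ww'}$, and there is a monoidal functor
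\[ \varphi: X \to \cM. \]
Choose base points $e_w \in X_w$. For a non-empty increasing word $I$, the space $X_I$ is the universal cover of the component of $P_I$ in $\cM^\simeq$. Thus $\pi_n X_I = \Hom(\Sigma^{n-1}P_I, P_I)$ for $n \ge 2$, and (\ref{eqhom}) gives
\begin{equation}\label{eqspaces}
X_I \simeq \begin{cases} K(k, p_I) & \text{if } I \in \cI, \\ \text{a point} & \text{if } I \notin \cI. \end{cases}
\end{equation}
\end{PAR}

\begin{PAR}\label{COLIMITS}
For a finite CW complex $B$ and $P \in \cM$, let $B \cdot P$ be the colimit of the constant diagram of shape $B$ with value $P$. Let $\kappa: B \cdot P \to P$ be induced by the map from $B$ to a point. For a sphere we have $S^n \cdot P = P \oplus \Sigma^n P$, where the second summand is the fiber of $\kappa$. If $B$ is a product of spheres, $B \cdot P$ accordingly splits into one suspension of $P$ for each cell. We denote by $\iota: \Sigma^{\dim B} P \to B \cdot P$ the inclusion of the top summand.

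Let $I \in \cI$, and let $f_I: S^{p_I} \to X_I$ represent a non-zero element $x \in \Hom(\Sigma^{p_I-1}P_I, P_I)$. Cut the sphere into two hemispheres. This exhibits $\colim \varphi f_I$ as the push-out of the two maps $(1,0)$ and $(1,\pm x)$ from $S^{p_I-1} \cdot P_I$ to $P_I$, that is, as the cone of $x$. Hence
\begin{equation}\label{eqcolim}
\colim \varphi f_I \cong E_I.
\end{equation}
\end{PAR}

\begin{PAR}\label{LOOP}
Let $(I,J,K)$ be admissible, and choose maps $f_I$, $f_J$, $f_K$ as in \ref{COLIMITS}. Put
\[ B = S^{p_I} \times S^{p_J} \times S^{p_K}, \]
which has dimension $d$. The product of maps into $X$ is understood to be defined on the product of their sources.

The words $IJ$ and $JK$ are among $12$, $23$, $1234$, $45$. So $X_{IJ}$ and $X_{JK}$ are contractible, while $X_L$ is $d$-connected. We may therefore choose homotopies to constant maps
\[ h: f_I f_J \simeq e_{IJ}, \qquad l: e_{IJ} f_K \simeq e_L, \qquad h': f_J f_K \simeq e_{JK}, \qquad l': f_I e_{JK} \simeq e_L. \]
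They give two null-homotopies of $f_I f_J f_K: B \to X_L$. The first is $h f_K$ followed by $l$, and the second is $f_I h'$ followed by $l'$. Running through the first backwards and then through the second defines a map
\[ \lambda: B \to \Omega X_L \simeq K(k,d). \]
Since $H^d(B;k) = k$, it is homotopic to the collapse $B \to S^d$ onto the top cell, followed by a unique element
\[ \omega \in \pi_d \Omega X_L = \pi_{d+1} X_L = \Hom(\Sigma^d P_L, P_L). \]
\end{PAR}

\begin{LEMMA}\label{LEMMAOMEGA}
The element $\omega$ is non-zero.
\end{LEMMA}

\begin{proof}
The product of $\cM$ preserves finite colimits in each variable. By (\ref{eqcolim}), the homotopies $h,l,h',l'$ thus induce isomorphisms
\begin{align*}
E_I \ast E_J &\cong (S^{p_I} \times S^{p_J}) \cdot P_{IJ}, & P_{IJ} \ast E_K &\cong S^{p_K} \cdot P_L, \\
E_J \ast E_K &\cong (S^{p_J} \times S^{p_K}) \cdot P_{JK}, & E_I \ast P_{JK} &\cong S^{p_I} \cdot P_L.
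\end{align*}
The two isomorphisms of each row combine to isomorphisms
\[ \Theta: (E_I \ast E_J) \ast E_K \to B \cdot P_L, \qquad \Theta': E_I \ast (E_J \ast E_K) \to B \cdot P_L. \]
Both sources are colimits of $\varphi(f_I f_J f_K)$. Since $\varphi$ is monoidal, the resulting identification between them is the associativity constraint $a$. Moreover, $\Theta$ and $\Theta'$ are induced by the two null-homotopies of \ref{LOOP}. Therefore $\Theta' a \Theta^{-1}$ is the colimit of the automorphism of the constant diagram given by $\lambda$. In other words, $\kappa\, \Theta' a \Theta^{-1}: B \cdot P_L \to P_L$ is adjoint to
\[ B \xrightarrow{\ \lambda\ } \Omega X_L \longrightarrow \Map(P_L,P_L). \]
The collapse $B \to S^d$ sends the top summand of $B \cdot P_L$ by $\pm 1$ to that of $S^d \cdot P_L$. It follows that
\begin{equation}\label{eqomega}
\kappa\, \Theta' a \Theta^{-1} \iota = \pm\omega.
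\end{equation}

Now let $j,j',q,q'$ be as in Definition~\ref{DEFBRACKET}. By (\ref{eqhom}), the objects $P_{IJ}$ and $P_{JK}$ have no non-zero endomorphisms of positive degree. Hence $j$ factors through the top summand of $E_I \ast E_J$, and $q$ factors through $\kappa$. Furthermore, $P_L$ has no non-zero endomorphisms of degree $p_K$ or $p_I$, because these numbers lie strictly between $0$ and $d$. Hence every morphism $\Sigma^{p_K} P_L \to P_{IJ} \ast E_K$ factors through the top summand, and every morphism $E_I \ast P_{JK} \to P_L$ factors through $\kappa$. Together these statements give
\[ \Theta\, (j \ast 1)\, j' = \iota \circ \Sigma^d \gamma, \qquad q'\, (1 \ast q) = \gamma' \circ \kappa\, \Theta' \]
for some endomorphisms $\gamma, \gamma'$ of $P_L$. By (\ref{eqomega}), every element of $\{I,J,K\}$ is thus of the form $\pm\gamma' \circ \omega \circ \Sigma^d \gamma$. By Lemma~\ref{LEMMANONZERO}, one of them is non-zero.
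\end{proof}

\begin{PAR}\label{CHAINS}
Let $\mathbb{F}$ be the prime field of $k$. The normalized singular chains $C_*(X;\mathbb{F})$ form a dg algebra under the Pontryagin product, with an additional grading by $W$.

We use Kadeishvili's theorem \cite{Kad}. The homology of a dg algebra over a field carries operations $m_r$ of degree $r-2$, where $m_1=0$ and $m_2$ is the product, which satisfy the Stasheff identities
\begin{equation}\label{eqstasheff}
\sum_{i,s} \pm\, m_{r-s+1}\bigl(z_1, \dots, z_{i}, m_s(z_{i+1}, \dots, z_{i+s}), z_{i+s+1}, \dots, z_r\bigr) = 0.
\end{equation}
If $z_1 z_2 = 0 = z_2 z_3$, then $m_3(z_1,z_2,z_3)$ belongs, up to sign, to the Massey product $\langle z_1,z_2,z_3 \rangle$. We apply this within $W$-graded complexes, so that all operations respect the grading by $W$.

For $I \in \cI$, the Hurewicz theorem and (\ref{eqspaces}) identify $H_{p_I}(X_I;\mathbb{F})$ with $\pi_{p_I}X_I = k$.
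\end{PAR}

\begin{PROP}\label{PROPMASSEY}
Let $(I,J,K)$ be admissible. Let $z_I$, $z_J$, $z_K$ be non-zero elements of $H_{p_I}(X_I;\mathbb{F})$, $H_{p_J}(X_J;\mathbb{F})$, $H_{p_K}(X_K;\mathbb{F})$, respectively. Then $m_3(z_I,z_J,z_K)$ is a non-zero element of $H_{p_L}(X_L;\mathbb{F})$.
\end{PROP}

\begin{proof}
The spaces $X_{IJ}$ and $X_{JK}$ are contractible. So the Massey product $\langle z_I,z_J,z_K \rangle$ is defined and has no indeterminacy. Choose $f_I,f_J,f_K$ with Hurewicz images $z_I,z_J,z_K$, and use the notation of \ref{LOOP}. Let $b_I,b_J,b_K$ be the images of fundamental cycles of the three spheres. The homotopies $h$ and $h'$ give chains $y$ and $y'$ with boundaries $b_I b_J$ and $b_J b_K$. The Massey product is represented, up to sign, by the cycle
\[ y\, b_K - (-1)^{p_I}\, b_I\, y'. \]

Consider the map $S^1 \times B \to X_L$ adjoint to $\lambda$. The image of the fundamental cycle is a sum of four chains, one for each of the homotopies which make up $\lambda$. The chains for $l$ and $l'$ are zero, because each of these homotopies is independent of two of the spheres. The other two add up to the above cycle, up to sign. On the other hand, $\lambda$ is homotopic to the collapse $B \to S^d$ followed by $\omega$. So the image of the fundamental class of $S^1 \times B$ is, up to sign, the Hurewicz image of $\omega \in \pi_{d+1}X_L$. This is non-zero by Lemma~\ref{LEMMAOMEGA}.
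\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN1}]
Choose non-zero classes $z_i \in H_2(X_i;\mathbb{F})$ for $i=1,\dots,5$, and consider the identity (\ref{eqstasheff}) for $r=5$. Since $m_1=0$, only the terms with $2 \le s \le 4$ occur. In each of them, the inner operation takes its value in a homology group of positive degree of a space $X_I$, where $I$ is one of the nine words
\[ 12,\quad 23,\quad 34,\quad 45,\quad 123,\quad 234,\quad 345,\quad 1234,\quad 2345. \]
By (\ref{eqspaces}) all these spaces are contractible, except for $X_{123}$. The identity therefore reads
\[ m_3\bigl(m_3(z_1,z_2,z_3),z_4,z_5\bigr) = 0. \]
Proposition~\ref{PROPMASSEY}, applied first to $(1,2,3)$ and then to $(123,4,5)$, shows that the left hand side is non-zero. This is a contradiction.
\end{proof}

\begin{REM}
If $a$ is replaced by $a_0$, the category $\cT$ has the symmetric monoidal model of \ref{PRODUCT}. The existence of a monoidal model thus cannot be decided from the derivator, the product and the symmetry alone. Note also that $\cT$ satisfies May's compatibility axioms between products and triangles \cite{May}, since by \cite{GPS} these hold in every closed symmetric monoidal strong stable derivator.
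\end{REM}

\section{Derivator six-functor-formalisms}

\begin{PAR}\label{RECALL}
Let $\cS$ be a category with finite limits. Let $\SSS^\op$ and $\SSS^\cor$ be represented by the multicategory $\cS^\op$ and by the 2-multicategory of correspondences in $\cS$, respectively. Following \cite[\S 5]{Hor}, a {\bf symmetric derivator six-functor-formalism} is a symmetric left and right fibered multiderivator over $\SSS^\cor$. We need the following consequence of the two main theorems of \cite[\S 6]{Hor}.

\vspace{0.2cm}
{\em Let $\DD \to \SSS^\op$ be an infinite symmetric left and right fibered multiderivator with stable, perfectly generated fibers. Suppose that the functors $f_*$ commute with homotopy colimits and satisfy base change and the projection formula. Then there is a symmetric derivator six-functor-formalism $\EE \to \SSS^\cor$ with the same fibers over the objects of $\cS$. Its underlying formalism is that of $\DD$, with $f_! = f_*$.}
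\vspace{0.2cm}

An $\infty$-categorical six-functor-formalism is a lax symmetric monoidal functor from correspondences to $\infty$-categories for which the required right adjoints exist \cite{HM}. In particular, its values are closed symmetric monoidal $\infty$-categories.
\end{PAR}

\begin{MAIN}\label{MAIN2}
Let $\cS$ be the category of compact Hausdorff spaces. There is a symmetric derivator six-functor-formalism $\EE \to \SSS^\cor$, with $f_!=f_*$, such that:
\begin{itemize}
\item[a)] the fiber over each space is the derivator of a presentable stable $\infty$-category;
\item[b)] the underlying monoidal triangulated category over the point is $\cT$.
\end{itemize}
Its underlying triangulated formalism is not equivalent to the one obtained from any six-functor-formalism with values in stable $\infty$-categories.
\end{MAIN}

\begin{proof}
Let $\Sh(Y)$ be the $\infty$-category of sheaves on $Y$ with values in $\cD(k)$. With the pull-backs $f^*$, these form a diagram of commutative algebras in $\Prk$ of shape $\cS^\op$. Every morphism $f$ of $\cS$ is proper. So $f_*$ preserves colimits and satisfies base change and the projection formula (\cite[\S 7.3]{HTT}, \cite{Vol}). By Lemma~\ref{LEMMADER}, the diagram
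\[ Y \mapsto \Sh(Y;\cC) := \Sh(Y) \otimes_k \cC \]
is a symmetric pseudomonoid. The adjunction between $f^*$ and $f_*$ lies in $\Prk$, so we may tensor it with $\cC$. Hence the three properties of $f_*$ also hold for $\Sh(-;\cC)$.

Let $\cD \to \cS^\op$ be the corresponding coCartesian fibration, which is Cartesian as well. Put $\DD(U) = \Ho(\Fun(U,\cD))$ for every small category $U$. The fiber of $\DD(U)$ over a diagram $U \to \cS^\op$ is the homotopy category of the presentable stable $\infty$-category of its lifts to $\cD$. It is therefore well generated, and in particular perfectly generated. As in Lemma~\ref{LEMMADER}, the pseudomonoid structure makes these fibers symmetric monoidal, compatibly with pull-backs, with restrictions, and with natural transformations between functors of diagrams. Define a multimorphism from $F_1,\dots,F_r$ to $G$ over $(f_1,\dots,f_r)$ to be a morphism
\[ f_1^*F_1 \ast \cdots \ast f_r^*F_r \to G \]
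in the fiber. This gives a morphism $\DD \to \SSS^\op$ of symmetric pre-multiderivators.

We check the axioms in the form of \cite[\S 4]{Hor}. Axioms (Der1), for arbitrary coproducts, and (Der2) are clear. Axiom (FDer0 left) holds because pull-backs and products are formed pointwise. Axioms (FDer3) and (FDer4), left and right, are the existence of relative Kan extensions and their pointwise formulas \cite[\S 4.3]{HTT}. The left Kan extension along an opfibration is computed by colimits over its fibers. These commute with $f^*$ and with $\ast$ in each variable, which gives (FDer5 left). The right adjoints required by (FDer0 right) exist by presentability. Their compatibility with restriction along opfibrations is adjoint to the statement just proved. Finally, (FDer5 right) is adjoint to the compatibility of $f^*$ and $\ast$ with restrictions.

Thus \ref{RECALL} applies and yields $\EE$, with fibers the derivators of the $\Sh(Y;\cC)$. Over the point we obtain $\cC$ with the structure of Proposition~\ref{PROPPSEUDO}. This proves a) and b). The value at the point of an $\infty$-categorical formalism as in the last assertion would be a monoidal model of $\cT$, which does not exist by Theorem~\ref{MAIN1}.
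\end{proof}

\end{document}
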